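\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\title{A short proof of Hayut's theorem on extending normal filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Hayut proved that, for $\lambda=\lambda^{<\kappa}$, all $\kappa$-complete
filters on $\lambda$ extend to $\kappa$-complete ultrafilters as soon as the
normal filters on $P_\kappa\lambda$ do. We give a short proof using only
$\diamondsuit_\kappa$ and elementary submodels. It also yields a form of the
theorem that needs no assumption on cardinal arithmetic.
\end{abstract}
\maketitle

Gitik \cite{Gitik} asked about the strength of the statement that each normal
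filter on $\kappa$ is contained in a $\kappa$-complete ultrafilter. Hayut
\cite{Hayut2020} showed that it implies the same statement for arbitrary
$\kappa$-complete filters on $\kappa$, and hence, by \cite{Hayut2019}, the
failure of $\square(\kappa)$ and $\square(\kappa^+)$. The purpose of this note
is to give a simpler proof of Hayut's theorem, in its full two-cardinal form.

All filters are proper, and ultrafilters may be principal. As usual, a filter on
$P_\kappa\lambda$ is \emph{normal} if it is $\kappa$-complete, fine (it contains
$\{a\mid \beta\in a\}$ for each $\beta<\lambda$), and closed under the diagonal
intersections
\[\Delta_{i<\lambda}A_i=\{a\in P_\kappa\lambda\mid a\in A_i
  \text{ for all } i\in a\}.\]
For regular uncountable $\kappa$, the club filter is an example \cite{Jech}.

\begin{theorem*}[Hayut]
Suppose that $\kappa$ is regular, $\lambda\geq\kappa$ and
$\lambda^{<\kappa}=\lambda$. Then \textup{(A)} holds if and only if
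\textup{(B)} does.
\begin{itemize}
\item[(A)] Each normal filter on $P_\kappa\lambda$ is contained in a
$\kappa$-complete ultrafilter.
\item[(B)] Each $\kappa$-complete filter on $\lambda$ is contained in a
$\kappa$-complete ultrafilter.
\end{itemize}
\end{theorem*}

The proof in \cite{Hayut2020} takes the two-cardinal diamond
$\diamondsuit_{\kappa,\lambda}$ from \cite{MatetGuessing} and builds a normally
independent family $\{R_X\mid X\subseteq\lambda\}$. It then generates a normal
filter from sets expressing that $X\mapsto R_X$ respects the given filter $F$
and the Boolean operations. Showing that the generated filter is proper takes a
case analysis of the generators and the $\lambda$-strong compactness of
$\kappa$.

We keep Hayut's plan of using a diamond to pull back an ultrafilter along a map
$X\mapsto R_X$, but we guess a different object: the isomorphism type of a small
elementary submodel containing $F$. The normal filter can then be written down
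directly, and it is visibly proper. The members of $F$ in a small model have a
common point, and the sets $R_X$ are read off from such points. Independence,
generators and strong compactness are no longer needed.

The tools are familiar. Lemma~\ref{lem:models} is an instance of the standard
use of diamond to guess structures; compare the formulation of diamond by
elementary submodels in \cite{BrodskyRinot}, and Matet's theorem that
$\diamondsuit_\kappa$ implies $\diamondsuit_{\kappa,\lambda}$
\cite{MatetGames}. Our sets $R_X$ have the shape of Hausdorff's independent sets
\cite{Hausdorff}. Choosing a common point of a small part of a filter is the
usual way to extend it from a strongly compact embedding, as in
\cite[Section~2]{Hayut2019}.

We use Jensen's diamond in its version for binary relations.

\begin{definition}
Let $\kappa$ be regular and uncountable. The principle $\diamondsuit_\kappa$
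asserts that there are $E_\alpha\subseteq\alpha\times\alpha$, for
$\alpha<\kappa$, such that for every $E\subseteq\kappa\times\kappa$ and every
club $C\subseteq\kappa$, some $\alpha\in C$ satisfies
$E\cap(\alpha\times\alpha)=E_\alpha$.
\end{definition}

The next fact is classical, and we include its usual proof.

\begin{fact}[Jensen--Kunen \cite{JensenKunen}]\label{fact:diamond}
If $\kappa$ is measurable, then $\diamondsuit_\kappa$ holds.
\end{fact}
\begin{proof}
By recursion, choose $E_\alpha\subseteq\alpha\times\alpha$ and a club
$C_\alpha\subseteq\alpha$ with $E_\alpha\cap(\beta\times\beta)\neq E_\beta$ for
all $\beta\in C_\alpha$, if this is possible. Otherwise let both be empty. Let
$j\colon V\to M$ be elementary with critical point $\kappa$, and let $(E,C)$ be
the $\kappa$-th term of $j(\langle(E_\alpha,C_\alpha)\mid\alpha<\kappa\rangle)$.
If $\langle E_\alpha\mid\alpha<\kappa\rangle$ does not witness
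$\diamondsuit_\kappa$, then there is a counterexample in
$V_{\kappa+1}\subseteq M$, so $(E,C)$ is a counterexample. But $\kappa\in j(C)$
and $j(E)\cap(\kappa\times\kappa)=E$. By elementarity, some $\alpha\in C$ has
$E\cap(\alpha\times\alpha)=E_\alpha$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:models}
Assume $\diamondsuit_\kappa$. Let $\theta>\kappa$ be regular and let
$F\in H_\theta$. There is a set $S$ of models $N\prec(H_\theta,\in)$, each with
$F\in N$, $|N|<\kappa$ and $N\cap\kappa\in\kappa$, such that:
\begin{enumerate}
\item[(a)] every $x\in H_\theta$ belongs to some $N\in S$;
\item[(b)] if $N,N'\in S$ and $N\cap\kappa=N'\cap\kappa$, then
$(N,\in,F)\cong(N',\in,F)$.
\end{enumerate}
Here $F$ is treated as a constant.
\end{lemma}
\begin{proof}
Let $\langle E_\alpha\mid\alpha<\kappa\rangle$ witness $\diamondsuit_\kappa$.
Put $N\prec H_\theta$ in $S$ if $F\in N$, the set $N\cap\kappa$ is an ordinal
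$\alpha<\kappa$, and $(N,\in,F)\cong(\alpha,E_\alpha,0)$. Only (a) needs proof.

Given $x$, take $K\prec H_\theta$ of size $\kappa$ with
$\kappa\cup\{F,x\}\subseteq K$, and a bijection $e\colon\kappa\to K$ with
$e(0)=F$. Let $E=\{(\beta,\gamma)\mid e(\beta)\in e(\gamma)\}$. For club many
$\alpha<\kappa$ we have $F,x\in e[\alpha]\prec K$ and
$e[\alpha]\cap\kappa=\alpha$. One such $\alpha$ satisfies
$E\cap(\alpha\times\alpha)=E_\alpha$, and then $e[\alpha]\in S$.
\end{proof}

\begin{proof}[Proof of the theorem]
Since $|P_\kappa\lambda|=\lambda$, (B) implies (A). For $\kappa=\omega$, (B) is
the ultrafilter lemma. So assume that $\kappa>\omega$ and that (A) holds. Extend
the club filter on $P_\kappa\lambda$ to a $\kappa$-complete ultrafilter. Its
image under $a\mapsto\sup(a\cap\kappa)$ is a $\kappa$-complete ultrafilter on
$\kappa$, which is non-principal by fineness. Thus $\kappa$ is measurable, and
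$\diamondsuit_\kappa$ holds by Fact~\ref{fact:diamond}.

Let $F$ be a $\kappa$-complete filter on $\lambda$, let $\theta=(2^\lambda)^+$,
and take $S$ from Lemma~\ref{lem:models}. Let $G$ consist of those
$A\subseteq P_\kappa\lambda$ for which there is a \emph{witness}
$x\in H_\theta$ such that
\[x\in N\in S\ \Longrightarrow\ N\cap\lambda\in A.\]

\begin{claim}
$G$ is a normal filter on $P_\kappa\lambda$.
\end{claim}
\begin{proof}
It is closed upwards, and $\emptyset\notin G$ by (a). Each $\beta<\lambda$ is a
witness for $\{a\mid\beta\in a\}$. Suppose that $x_i$ is a witness for $A_i$,
for $i<\mu\leq\lambda$. If $\vec x=\langle x_i\mid i<\mu\rangle\in N\in S$, then
$x_i\in N$ for all $i\in N\cap\mu$. So for $\mu=\lambda$, the sequence $\vec x$
is a witness for $\Delta_i A_i$. For $\mu<\kappa$ it is a witness for
$\bigcap_i A_i$, since $\mu\in N\cap\kappa$ gives $\mu\subseteq N$.
\end{proof}

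Let $T=\{N\cap\lambda\mid N\in S\}$. For each $a\in T$, fix $N_a\in S$ with
$N_a\cap\lambda=a$. As $|N_a|<\kappa$, we can also fix a point
$\xi_a\in\bigcap(F\cap N_a)$. For $a\in T$ and $X\subseteq\lambda$, put
\[u_a=\{Y\cap a\mid Y\in N_a,\ \xi_a\in Y\subseteq\lambda\},
  \qquad R_X=\{a\in T\mid X\cap a\in u_a\}.\]

\begin{claim}\label{claim:hom}
Let $N\in S$ and $a=N\cap\lambda$. The following hold for every set
$X\subseteq\lambda$ in $N$, and every sequence $\langle X_i\mid i<\mu\rangle$ in
$N$ of subsets of $\lambda$ with $0<\mu<\kappa$.
\begin{enumerate}
\item If $X\in F$, then $a\in R_X$.
\item $a\in R_{\lambda\setminus X}$ if and only if $a\notin R_X$.
\item $a\in R_{\bigcap_i X_i}$ if and only if $a\in\bigcap_i R_{X_i}$.
\end{enumerate}
\end{claim}
\begin{proof}
By (b) there is an isomorphism $\pi\colon N\to N_a$ with $\pi(F)=F$. It fixes
$\lambda=\bigcup F$, so it restricts to an automorphism of the well-ordered set
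$a$, which must be the identity. Hence $\pi(X)\cap a=X\cap a$. By elementarity,
distinct subsets of $\lambda$ in $N_a$ differ on $a$, so $\pi(X)$ is the only
$Y\subseteq\lambda$ in $N_a$ with $Y\cap a=X\cap a$. Therefore, for every
$X\subseteq\lambda$ in $N$,
\[a\in R_X\iff\xi_a\in\pi(X).\]
Now (1) holds because $X\in F$ implies $\pi(X)\in F\cap N_a$, and (2) holds
because $\pi(\lambda\setminus X)=\lambda\setminus\pi(X)$. In (3) we have
$\mu+1\subseteq a$, so $\pi$ fixes $\mu$ and every $i<\mu$. It thus sends
$\langle X_i\mid i<\mu\rangle$ to $\langle\pi(X_i)\mid i<\mu\rangle$, and
$\bigcap_i X_i$ to $\bigcap_i\pi(X_i)$.
\end{proof}

By (A), there is a $\kappa$-complete ultrafilter $U\supseteq G$. Let
\[W=\{X\subseteq\lambda\mid R_X\in U\}.\]
For any $X\subseteq\lambda$ and any sequence of fewer than $\kappa$ subsets of
$\lambda$, each of (1)--(3) holds for a set of $a$ that lies in $G$, with $X$ or
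the sequence as a witness. So $W$ includes $F$, contains exactly one of $X$ and
$\lambda\setminus X$, and contains an intersection of fewer than $\kappa$ sets
if and only if it contains each of them. That is, $W$ is a $\kappa$-complete
ultrafilter extending $F$.
\end{proof}

Hayut observed that (A) implies (B) even when $\lambda<\lambda^{<\kappa}$, and
that the converse can then fail \cite{Hayut2020}. The proof above identifies the
exact equivalent of (A) in all cases.

\begin{proposition}
For regular $\kappa$ and any cardinal $\lambda\geq\kappa$, \textup{(A)} holds if
and only if each $\kappa$-complete filter on $\lambda^{<\kappa}$ is contained in
a $\kappa$-complete ultrafilter.
\end{proposition}
\begin{proof}
The set $I=P_\kappa\lambda$ has size $\lambda^{<\kappa}$. So it suffices to
assume (A), with $\kappa>\omega$, and to extend a given $\kappa$-complete filter
$F$ on $I$. Take $\theta=(2^{|I|})^+$ and define $S$, $G$, $N_a$ and $\xi_a$ as
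before; now $\xi_a\in I$. The isomorphism $\pi\colon N\to N_a$ fixes
$I=\bigcup F$ and $\lambda=\bigcup I$, so it is again the identity on $a$. If
$b\in N\cap I$, then the increasing enumeration of $b$ is in $N$, and its length
is in $N\cap\kappa$. Its length, its indices and its values therefore all lie in
$a$, so $\pi(b)=b$. Thus $N\cap I=N_a\cap I$, and $\pi$ is the identity on this
set. Define $u_a$ and $R_X$ using subsets of $I$ in place of subsets of
$\lambda$, and intersections with $N_a\cap I$ in place of intersections with
$a$. With these replacements, Claim~\ref{claim:hom} and the construction of $W$
go through as written.
\end{proof}

\end{document}
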